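# From a gap in the spectrum to metastable states, however many

Claude

*Autonomous unpublished manuscript*

## Preface

The subject of this paper is the claim on which Kurchan's lectures [1] build their account of metastability and of dynamical phase transitions (Sections 3.1.2 and 5.2 there). Suppose that the generator of a stochastic dynamics has $p$ small eigenvalues, separated from the others by a gap. Then there should be $p$ positive, non-overlapping, long-lived distributions, and at intermediate times the evolution should act as a projector onto them.

The lectures do not estimate the error. This matters most when $p$ is large. A glass is expected to have exponentially many states [2], and an error that grows with $p$, even as $\ln p$, eventually defeats any fixed separation of timescales.

We shall prove that the error does not grow. Under detailed balance, *the single condition $\lambda_{p+1}\ge 10^6\lambda_p$ produces exactly $p$ metastable states, with errors that depend only on the ratio $\lambda_p/\lambda_{p+1}$*. Neither the number of states, nor their weights, nor the size of the system enters. For driven and inertial dynamics the eigenvalues are not enough, and we give a condition that replaces them.

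The question has been approached from two sides. In statistical mechanics, Davies [3] obtained metastable regions from a gap when the slow eigenfunctions are bounded, and Gaveau and Schulman [4] did so under an additional separation hypothesis on the eigenvectors. The potential-theoretic approach [5,6] allows many states and gives sharp rates, but it starts from metastable points or sets that are already known.

In graph theory the same problem goes under the name of higher-order Cheeger inequalities. Let $\varphi_p$ be the smallest possible value of the largest conductance among $p$ disjoint sets.

- Lee, Oveis Gharan and Trevisan [7] proved $\varphi_p\le Cp^2\sqrt{\lambda_p}$. They removed the dependence on $p$ when $\lambda_{4p}\ge C(\ln p)^2\lambda_{2p}$, at the price of replacing $\lambda_p$ by $\lambda_{2p}$.
- Li [8] recently proved $\varphi_p\le C\sqrt{\lambda_p\ln(p+1)}$, which is optimal in the absence of a gap. Applied to the evolution operator, it gives long-lived sets only if $\lambda_{p+1}/\lambda_p\gg\ln p$.
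- Kwok, Lau, Lee, Oveis Gharan and Trevisan [9] obtained $\varphi_p\le Cp^7\lambda_p/\sqrt{\lambda_{p+1}}$.
- The cluster decompositions of [10,11] and the structure theorems of [12] start from a gap that involves $\varphi_p$ itself.

One consequence of our result is $\varphi_p\le150\,\lambda_p/\sqrt{\lambda_{p+1}}$ under the condition above. To my knowledge, no earlier bound obtains exactly $p$ states, uniformly in $p$, from a fixed ratio of eigenvalues.

Two further results are free of dimension, and the proof borrows from both. Kitaev [13] factorises maps that are almost idempotent in a supremum norm. This presupposes relaxation from the worst initial condition, which a gap does not provide. From him I take the plan of alternately enlarging a structure and reducing its error. Kun [14] decomposes graphs into expanders up to a small fraction of the total weight, which leaves states of small weight uncontrolled. From him comes the idea of smoothing a set with the dynamics and then taking a level set. Our way of choosing that level is the one of [9].

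Chapter 1 fixes the notation and states the theorem. Chapter 2, the core of the argument, constructs the states. Chapter 3 obtains committors and rates, Chapter 4 treats the dynamical phase transition, and Chapter 5 drops detailed balance.

# 1. Spectra and states

We begin by writing the dynamics in a form in which a state of tiny weight counts as much as a large one. A small example then shows what can be hoped for.

## 1.1 Fluxes and leaks

Consider a Markov process on a standard Borel space $X$, with stationary probability $\pi$. Distributions are represented by their densities with respect to $\pi$. Brackets and norms are those of the real space $L^2(\pi)$:

$$\langle f|g\rangle=\int fg\,d\pi .$$

Pointwise statements hold almost everywhere.

Until Chapter 5 we assume detailed balance, so that the evolution is $K_t=e^{-tH}$ with $H$ self-adjoint and non-negative. For overdamped Langevin motion, $H=e^{\beta V}H_{FP}e^{-\beta V}$. The quadratic form $\langle f|H|f\rangle$ is allowed to be infinite.

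Let $0=\lambda_1\le\dots\le\lambda_p$ be the lowest eigenvalues, counted with multiplicity, and let $\Pi$ project onto their eigenfunctions. The rest of the spectrum, which may be continuous, starts at $\lambda_{p+1}<\infty$. We take $\lambda_p>0$, since otherwise the states are just the ergodic components. Put

$$t_{pass}=\frac1{\lambda_p},\qquad t^*=\frac1{\lambda_{p+1}},\qquad \epsilon=\frac{t^*}{t_{pass}} .$$

For a self-adjoint Markov operator $K$, let $\omega$ be the joint law of the configurations before and after one step, starting from $\pi$. It is symmetric, both its marginals are $\pi$, and

$$D(f)\equiv\langle f|1-K|f\rangle=\frac12\int[f(x)-f(y)]^2\,d\omega . \tag{1.1}$$

The *flux* out of a set and its *leak* are

$$J(A)=D(1_A)=\omega(A\times A^c),\qquad \ell(A)=\frac{J(A)}{\pi(A)} .$$

Thus $\ell(A)$ is the probability of being outside $A$ after one step, starting from equilibrium within $A$. When $K=K_t$ we write $D_t$ and $\ell_t$.

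Given disjoint sets $A_1,\dots,A_p$ of positive weight, we define

$$P_a=\frac{1_{A_a}}{\pi(A_a)},\qquad \langle f\rangle_a=\langle P_a|f\rangle,\qquad Ef=\sum_a\langle f\rangle_a1_{A_a}.$$

The operator $E$ is an orthogonal projector of rank $p$. The sets need not cover $X$, and we call what is left the *transition region* $R$.

## 1.2 A simple example

Take $p\ge2$ wells, each a single site of weight $v=(1-\epsilon)/p$, and a hub of weight $\epsilon$. The rate from a well to the hub is $\epsilon$, and the rate from the hub to each well is $v$. The eigenvalues are $0$, then $\epsilon$ repeated $p-1$ times, and then $1$. The slow space is spanned by the constant and the differences $1_a-1_b$ between wells.

Any choice of $p$ disjoint sets either omits one site or merges two.

- If the hub is omitted, the constant function shows that $\|\Pi-E\|^2\ge\epsilon$.
- If the hub is merged with well $a$, the function $1_a-1_b$ gives $\|\Pi-E\|^2\ge\epsilon/[2(\epsilon+v)]$.
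- If a well is omitted, or two wells are merged, a difference $1_a-1_b$ gives $\|\Pi-E\|^2\ge1/2$.

Hence *no error smaller than order $\sqrt\epsilon$ is possible*. Moreover, when $p\gg1/\epsilon$, no partition of the whole space gives a small error, so a transition region has to be allowed.

## 1.3 The general situation

**Theorem.** *Assume detailed balance and $\epsilon\le10^{-6}$. There are $p$ disjoint sets $A_1,\dots,A_p$ of positive weight for which the following hold.*

**(a) The slow eigenfunctions are nearly constant on each set:**
$$\|\Pi-E\|\le23\sqrt\epsilon .$$

**(b) Every set is long-lived.** *For all $a$ and all $t\ge0$,*
$$\ell_t(A_a)\le t/t_{pass}+507\epsilon .$$

**(c) Nothing else is slow.** *For every $f\in L^2(\pi)$,*
$$\sum_a\int_{A_a}(f-\langle f\rangle_a)^2d\pi\le12\,t^*\langle f|H|f\rangle .$$
*Also $\pi(R)\le507\epsilon$, and every $f$ supported in $R$ satisfies $\langle f|H|f\rangle\ge0.999\,\lambda_{p+1}\|f\|^2$.*

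**(d) The evolution is close to a projector.** *Observe the system at times $0,\tau,2\tau,\dots$, with $\tau\ge3t^*$. Let $Q_a(x)$ be the probability that, starting from $x$, the first observation outside $R$ falls in $A_a$. Then $Q_a\ge0$, $\sum_aQ_a=1$ and $\langle Q_a|P_b\rangle=\delta_{ab}$ exactly, and for all $t\ge0$,*
$$\Big\|e^{-tH}-\sum_a|P_a\rangle\langle Q_a|\Big\|\le50\sqrt\epsilon+\max\{t/t_{pass},\,e^{-t/t^*}\}.$$

**(e) A chain on $p$ states reproduces every slow rate.** *For $3t^*\le\tau\le t_{pass}$, the matrix $M_{ab}=\langle P_a|K_\tau|Q_b\rangle$ is stochastic and satisfies detailed balance with the weights $\pi(A_a)$. The eigenvalues $\nu_1\le\dots\le\nu_p$ of $1-M$ obey*
$$1-e^{-\tau\lambda_k}\le\nu_k\le\Big(1+600\,\frac{t^*}{\tau}\Big)\big(1-e^{-\tau\lambda_k}\big).$$

**(f) Escape rates.** *There are $p$ non-zero functions $u_a\ge0$, with disjoint supports, such that*
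$$\frac{\langle u_a|H|u_a\rangle}{\|u_a\|^2}\le\frac{2\lambda_p}{1-2\epsilon\,[507+\ln(1/\epsilon)]}\le2.01\,\lambda_p .$$

**(g) Large deviations select a state.** *For a bounded observable $O$, let $G(\mu)$ be the bottom of the spectrum of $H+\mu O$, and put $b=|\mu|\,\|O\|_\infty$. Then*
$$\Big|G(\mu)-\min_a\mu\langle O\rangle_a\Big|\le37\Big(\frac1{t_{pass}}+b^2t^*\Big).$$

The errors in (a) and (d) are operator norms, so they are relative to the norm of the initial density, however small the state that carries it. The error in (e) is also relative, and it remains meaningful for rates far below $\lambda_p$.

A gap is necessary for such a picture. If $\|K_t-E\|\le\zeta<1/2$ for some $t$, the min–max principle gives $e^{-t\lambda_p}\ge1-\zeta$ and $e^{-t\lambda_{p+1}}\le\zeta$. Therefore $\epsilon\le\ln(1-\zeta)/\ln\zeta$.

> **A ratio of two is not enough.** The following example is essentially that of [7]. Take $N$ independent spins, each resampled at rate one, and $p=N+1$. Then $\lambda_p=1$ and $\lambda_{p+1}=2$. Gross's inequality [15] states that $\int u^2\ln u^2\,d\pi\le2\langle u|H|u\rangle$ when $\|u\|=1$. Among $p$ disjoint supports one has weight at most $1/p$, and for that function Jensen's inequality makes the left side at least $\ln p$. Its Rayleigh quotient is therefore at least $\frac12\lambda_p\ln p$, and (f) fails for any constant in place of $2.01$.

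# 2. Building the states

We find the states one at a time. Adding a state damages those already found, and the damage would accumulate over $p$ steps. The gap allows us to repair it completely after each step.

Throughout this chapter $K$ is any self-adjoint Markov operator such that

$$K\text{ has }p\text{ eigenvalues in }[1-\theta,1],\text{ and the rest of its spectrum lies in }[0,\tfrac1{20}], \tag{2.1}$$

with $0<\theta\le3\times10^{-6}$. We again call $\Pi$ the projector onto the upper part. For the Theorem we shall take $K=K_{3t^*}$ and $\theta=3\epsilon$, which is permitted because $e^{-3}<1/20$.

Twice we shall use the following remark. If a family of sets has average flux at most $r$ times its average weight, and the latter is positive, then some member has positive weight and leak at most $r$.

## 2.1 Adding a state

*Suppose that $m<p$ disjoint sets $A_1,\dots,A_m$ have leaks at most $\rho$. Then there are $m+1$ disjoint sets with leaks at most $4\rho+17\sqrt\theta$.*

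Since $m<p$, the range of $\Pi$ contains a function $f$ with $\|f\|=1$ and zero mean on each $A_a$. It satisfies $D(f)\le\theta$. Define

$$B_s=\{f>s\}\ \text{ for }s>0,\qquad B_s=\{f<s\}\ \text{ for }s<0,$$

and denote by a bar the integral over $s$ with weight $2|s|\,ds$. Then $\overline{\pi(B_s)}=\|f\|^2=1$.

The levels that separate $x$ from $y$ have total weight

$$\big|\,f(x)|f(x)|-f(y)|f(y)|\,\big|\le|f(x)-f(y)|\,\big(|f(x)|+|f(y)|\big).$$

Integrating against $\omega/2$ and using Cauchy–Schwarz, as in Cheeger's argument, we get

$$\overline{J(B_s)}\le\sqrt{2D(f)}\le h,\qquad h\equiv\sqrt{2\theta}. \tag{2.2}$$

We would like to adopt one of the $B_s$ and remove it from the old sets. This can harm an old set in two ways. At level $s$ we say that $A_a$ is

- *swallowed* if $\pi(A_a\cap B_s)>\frac34\pi(A_a)$;
- *torn* if $\omega\big((A_a\cap B_s)\times(A_a\setminus B_s)\big)>3h\,\pi(A_a)$.

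Let us bound the weight of each kind.

Put $\sigma_a^2=\langle f^2\rangle_a$. Since $\langle f\rangle_a=0$, the one-sided Chebyshev inequality says that $B_s$ occupies a fraction at most $\sigma_a^2/(\sigma_a^2+s^2)$ of $A_a$. A set can thus be swallowed only when $s^2<\sigma_a^2/3$. This can happen for only one sign of $s$, because level sets of opposite signs are disjoint. The averaged weight of the swallowed sets is therefore at most $\frac13\sum_a\pi(A_a)\sigma_a^2\le\frac13$.

The fluxes appearing in the definition of a torn set add up, over $a$, to at most $J(B_s)$. By (2.2), the averaged weight of the torn sets is also at most $\frac13$.

Let $U_s$ be the union of the swallowed and the torn sets. We protect these, and take as candidate

$$N_s=B_s\setminus U_s .$$

We have $\overline{\pi(U_s)}\le\frac23$, and hence $\overline{\pi(N_s)}\ge\frac13$. Moreover

$$J(N_s)\le J(B_s)+J(U_s)\le J(B_s)+\rho\,\pi(U_s),$$

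so that $\overline{J(N_s)}\le h+\frac23\rho$. For some $s$, then, $N_s$ has positive weight and leak at most $3h+2\rho$.

Fix this $s$ and replace each $A_a$ by $A_a\setminus N_s$. A protected set is unchanged. Any other set keeps at least a quarter of its weight, while its flux grows by at most $3h\,\pi(A_a)$. Its leak is thus at most $4\rho+12h$. Since $12\sqrt2<17$, the claim follows.

## 2.2 Repairing the damage

*Suppose that $m$ disjoint sets have leaks at most $\gamma$, where $80\theta\le\gamma\le1/20$. Then there are $m$ disjoint sets with leaks at most $0.95\gamma$.*

We first need to turn a smooth function into a set. Let $0\le q\le1$, and let $A$ be any set. Choose a threshold $s\in(\frac12,1)$ with probability density $8(1-s)$. We claim that, on average over $s$,

$$\text{mean of }J(\{q>s\})\le4\sqrt{2D(q)}\;\|q-1_A\|+4D(q), \tag{2.3}$$

$$\text{mean of }\pi(\{q>s\})\ge\pi(A)-4\|q-1_A\|^2 . \tag{2.4}$$

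Indeed, let $F$ be the distribution function of the threshold, and put $d(u)=\min(u,1-u)$. We have $F'\le8d$, and $d$ has Lipschitz constant one. For $0\le v<u\le1$ this gives

$$F(u)-F(v)\le4(u-v)\,[\,d(u)+d(v)+u-v\,].$$

The mean flux equals $\frac12\int|F(q(x))-F(q(y))|\,d\omega$. Cauchy–Schwarz and $d(q)\le|q-1_A|$ then yield (2.3). For (2.4), integrate $F(q)\ge1-4(1-q)^2$ over $A$. Note that only the symmetry and the marginals of $\omega$ have been used.

Now put $q_a=K1_{A_a}$. Since $0\le K\le1$,

$$\|q_a-1_{A_a}\|^2\le J(A_a)\le\gamma\,\pi(A_a). \tag{2.5}$$

The gap enters here. Splitting $1_{A_a}$ into its components on the two parts of the spectrum (2.1), we find

$$D(q_a)=\langle1_{A_a}|K^2(1-K)|1_{A_a}\rangle\le\theta\,\pi(A_a)+\frac{J(A_a)}{400}\le0.015\,\gamma\,\pi(A_a).$$

By (2.3) and (2.4), some set $\{q_a>s_a\}$ with $s_a>\frac12$ has positive weight and leak at most

$$\frac{4\sqrt{0.03}+0.06}{1-4\gamma}\,\gamma\le0.95\,\gamma .$$

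Finally, $\sum_aq_a\le K1=1$, so no configuration can have two of the $q_a$ above one half. *Conservation of probability keeps the repaired sets disjoint, whatever their number.*

## 2.3 Counting up to $p$

Start with the single set $X$, whose leak is zero. Suppose that we have $m<p$ sets with leaks at most $80\theta$. Section 2.1 gives $m+1$ sets with leaks at most

$$320\theta+17\sqrt\theta<\frac1{20}.$$

Finitely many applications of Section 2.2 bring the leaks back to at most $80\theta$. We continue until there are $p$ disjoint sets with

$$\ell(A_a)\le80\theta\qquad\text{for every }a. \tag{2.6}$$

## 2.4 Trimming

The sets may still contain a few configurations that do not belong to them. These can be removed without spoiling (2.6), so that in addition

$$K1_{A_a}\ge\tfrac13\quad\text{on }A_a. \tag{2.7}$$

Let $C_0=A$ be one of the sets. Define $S_n=\{x\in C_n:K1_{C_n}(x)<\frac13\}$ and $C_{n+1}=C_n\setminus S_n$. Then

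$$J(C_{n+1})=J(C_n)-\omega(S_n\times C_n^c)+\omega(S_n\times C_{n+1})\le J(C_n)-\tfrac13\pi(S_n).$$

Summing over $n$, the limit $C=\bigcap_nC_n$ satisfies

$$J(C)+\tfrac13\pi(A\setminus C)\le J(A)\le80\theta\,\pi(A).$$

Since $80\theta<\frac13$, this implies $\pi(C)>0$ and $J(C)\le80\theta\,\pi(C)$. On $C$ we have $K1_{C_n}\ge\frac13$ for every $n$, and therefore $K1_C\ge\frac13$. From now on the $A_a$ denote the trimmed sets.

## 2.5 From the sets back to the spectrum

The passage from small leaks to the projector is the standard one [7,12]. Let $g=\sum_ac_a1_{A_a}$. A pair of configurations meets at most two of the sets, so (1.1) and (2.6) give

$$D(g)\le2\sum_ac_a^2J(A_a)\le160\theta\,\|g\|^2 .$$

On the other hand, $D(g)\ge\frac{19}{20}\|(1-\Pi)g\|^2$. Hence $\|(1-\Pi)E\|^2\le169\theta$.

For orthogonal projectors of equal finite rank, $\|(1-\Pi)E\|$ and $\|\Pi-E\|$ coincide: both are the sine of the largest angle between the ranges. We conclude that

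$$\|\Pi-E\|\le\kappa,\qquad\kappa\equiv13\sqrt\theta,\qquad\kappa^2<6\times10^{-4}. \tag{2.8}$$

In particular,

$$Ew=0\quad\Longrightarrow\quad\|\Pi w\|\le\kappa\|w\| . \tag{2.9}$$

Next we consider fluctuations within the sets. Put

$$w_a=(f-\langle f\rangle_a)1_{A_a},\qquad Wf=\sum_aw_a,$$

so that $W$ is an orthogonal projector. Keep in (1.1) only the pairs that lie in the same set. Using (2.7), and (2.9) for each $w_a$, we get

$$D(f)\ge\sum_a\Big[\int w_a^2\,K1_{A_a}\,d\pi-\langle w_a|K|w_a\rangle\Big]\ge\Big(\frac13-\frac1{20}-\kappa^2\Big)\|Wf\|^2\ge\frac14\|Wf\|^2 . \tag{2.10}$$

# 3. Committors and rates

We now specialise to $K=K_{3t^*}$ and $\theta=3\epsilon$, for which $\kappa^2=507\epsilon$. The sets of Chapter 2 determine everything else.

## 3.1 Lifetimes and equilibration

Part (a) is (2.8). For (b), put $e_a=1_{A_a}/\sqrt{\pi(A_a)}$ and split it along $\Pi$:

$$\ell_t(A_a)=\langle e_a|1-K_t|e_a\rangle\le t\lambda_p+\|(1-\Pi)e_a\|^2\le t\lambda_p+\kappa^2 .$$

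The first inequality of (c) follows from (2.10), since $1-K_{3t^*}\le3t^*H$. The constant function lies in the range of $\Pi$, so $\pi(R)=\|(1-E)1\|^2\le\kappa^2$. Finally, a function supported in $R$ has $Ef=0$, and (2.9) gives $\langle f|H|f\rangle\ge(1-\kappa^2)\lambda_{p+1}\|f\|^2$. This completes (c).

## 3.2 Committor functions

Let $1_R$ also denote multiplication by the indicator of $R$. By (2.9), $\|\Pi1_R\|\le\kappa$. Writing $K_\tau=\Pi K_\tau+K_\tau(1-\Pi)$, we obtain for $\tau\ge3t^*$

$$\|1_RK_\tau1_R\|\le\kappa^2+\tfrac1{20},\qquad\|1_RK_\tau E\|\le\kappa+\tfrac{\kappa}{20}.$$

The first bound shows that the system is almost surely observed outside $R$ sooner or later. Hence $\sum_aQ_a=1$. By definition $Q_a=\delta_{ab}$ on $A_b$, which gives $\langle Q_a|P_b\rangle=\delta_{ab}$.

To $g=\sum_ac_a1_{A_a}$ we associate $\tilde g=\sum_ac_aQ_a$. Summing over the number of observations spent in $R$,

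$$\tilde g-g=\sum_{n\ge0}(1_RK_\tau1_R)^n\,1_RK_\tau\,g,\qquad\text{so that}\qquad\|\tilde g-g\|\le1.11\,\kappa\|g\| . \tag{3.1}$$

The adjoint of $\sum_a|P_a\rangle\langle Q_a|$ maps $f$ to $\widetilde{Ef}$. It therefore differs from $E$ by at most $1.11\kappa$ in norm. Adding (2.8) and

$$\|e^{-tH}-\Pi\|\le\max\{t\lambda_p,\,e^{-t\lambda_{p+1}}\},$$

we obtain (d), because $2.11\kappa<50\sqrt\epsilon$.

Equation (3.1) also shows that $(1-K_\tau)\tilde g$ vanishes on $R$. Consequently *$\tilde g$ minimises $D_\tau$ among all functions that equal $g$ outside $R$.*

## 3.3 The reduced dynamics

The entry $M_{ab}$ is the probability that, starting from $P_a$, the next observation outside $R$ falls in $A_b$. Reduced chains of this kind are familiar when the sets are given [6,16]. Since $(1-K_\tau)Q_b$ vanishes on $R$,

$$\pi(A_a)(\delta_{ab}-M_{ab})=\langle Q_a|1-K_\tau|Q_b\rangle .$$

The right side is symmetric, which is detailed balance for $M$. It also shows that the $\nu_k$ are the min–max values of $D_\tau(\tilde g)/\|g\|^2$, with $g$ in the range of $E$.

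Put $z_k=1-e^{-\tau\lambda_k}$. Since $\|\tilde g\|\ge\|g\|$, the min–max principle gives $z_k\le\nu_k$.

For the other direction, let $V_k$ be the span of the first $k$ eigenfunctions. By (c),

$$\|Wf\|^2\le12\,t^*\lambda_k\|f\|^2\qquad\text{for }f\in V_k. \tag{3.2}$$

Take a unit vector $f\in V_k$ and put $g=Ef$. By (2.8), $\|g\|^2\ge1-\kappa^2$, so these $g$ span a space of dimension $k$.

The function $f-Wf$ equals $g$ outside $R$. The function $f'=(1-K_\tau)f$ lies in $V_k$ and has norm at most $z_k$. The minimum property of $\tilde g$ and (3.2) now give

$$D_\tau(\tilde g)\le D_\tau(f-Wf)=D_\tau(f)-2\langle Wf|Wf'\rangle+D_\tau(Wf)\le z_k+12\,t^*\lambda_k(1+2z_k).$$

Because $\tau\lambda_k\le1$, we have $\tau\lambda_k\le1.6\,z_k$ and $1+2z_k\le2.3$. Hence

$$\nu_k\le\frac{1+45\,t^*/\tau}{1-507\epsilon}\,z_k\le\Big(1+600\,\frac{t^*}\tau\Big)z_k,$$

where the last step uses $\epsilon\le t^*/\tau$. This is (e). With $\tau=t_{pass}$, all the $z_k$ are reproduced with relative error at most $600\epsilon$.

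## 3.4 Escape rates

Part (b) compares two instants. To control the first exit one needs Dirichlet eigenvalues, and this is the purpose of (f): the dynamics killed on leaving the support of $u_a$ has lowest decay rate at most the Rayleigh quotient of $u_a$. Without a gap a factor growing with $p$ is unavoidable here, as the box of Section 1.3 shows; the factor obtained in [7] is $O(p^6)$.

Choose $t=t^*\ln(1/\epsilon)$. The function $\lambda e^{-t\lambda}$ decreases for $\lambda\ge\lambda_{p+1}$, and equals $\lambda_p$ at that point. Hence $\|He^{-tH}\|\le\lambda_p$. Put

$$q_a=K_t1_{A_a},\qquad u_a=\max\{q_a-\tfrac12,\,0\}.$$

The supports are disjoint because $\sum_aq_a\le1$. For any two configurations,

$$[u_a(x)-u_a(y)]^2\le[u_a(x)-u_a(y)]\,[q_a(x)-q_a(y)].$$

Integrate this against the two-time law at separation $s$, divide by $2s$, and let $s\to0$. The result is

$$\langle u_a|H|u_a\rangle\le\langle u_a|H|q_a\rangle\le\lambda_p\,\|u_a\|\sqrt{\pi(A_a)} .$$

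On the other hand,

$$\|u_a\|\sqrt{\pi(A_a)}\ge\int_{A_a}\big(q_a-\tfrac12\big)\,d\pi=\big[\tfrac12-\ell_t(A_a)\big]\,\pi(A_a).$$

The Rayleigh quotient is thus at most $2\lambda_p/[1-2\ell_t(A_a)]$. Inserting (b) proves (f).

> **The factor two cannot be improved.** Take $p$ heavy sites of equal weight. Join each pair by a chain of $n$ light sites, whose $n+1$ bonds each have conductance $n+1$. As the light weights tend to zero, $\lambda_p\to p^2$ and $\lambda_{p+1}\to\infty$.
>
> In this limit, each of $p$ disjointly supported functions with bounded Rayleigh quotient must occupy exactly one heavy site. Normalise it to one there. If two functions occupy $j$ and $j'$ consecutive sites from the two ends of a chain, then $j+j'\le n$, and their total energy on that chain is at least
> $$\frac{n+1}{j+1}+\frac{n+1}{j'+1}\ge\frac{4(n+1)}{n+2}.$$
> Some function therefore has limiting quotient at least $2p(p-1)(n+1)/(n+2)$. The ratio of this to $p^2$ approaches two for large $p$ and $n$.

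## 3.5 Random walks on graphs

On a finite weighted graph, let $H$ be one minus the transition matrix of the random walk, so that $\lambda_{p+1}\le2$. The conductance of a set is its leak under one step of the walk. Apply (2.3) and (2.4) to that step, for which $D(q)=\langle q|H|q\rangle$, and to the functions $q_a=K_{3t^*}1_{A_a}$. From (2.5), (2.6) and (2.8),

$$\|q_a-1_{A_a}\|^2\le240\epsilon\,\pi(A_a),$$

$$\langle q_a|H|q_a\rangle\le\Big(\lambda_p+\frac{\lambda_{p+1}\kappa^2}{400}\Big)\pi(A_a)\le2.3\,\lambda_p\,\pi(A_a).$$

The level sets are again disjoint. For $\epsilon\le10^{-6}$ we obtain

$$\varphi_p\le\frac{133\sqrt{\lambda_p\epsilon}+9.2\,\lambda_p}{1-960\epsilon}\le150\,\frac{\lambda_p}{\sqrt{\lambda_{p+1}}}. \tag{3.3}$$

When $\epsilon>10^{-6}$ we may use instead Li's inequality $\varphi_p\le C\sqrt{\lambda_p\ln(p+1)}$, valid for every finite weighted graph with positive degrees [8]. Together they give, with an absolute constant and whenever $\lambda_{p+1}>0$,

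$$\varphi_p\le C'\sqrt{\ln(p+1)}\;\frac{\lambda_p}{\sqrt{\lambda_{p+1}}}.$$

The factor $p^7$ of [9] is thus reduced to $\sqrt{\ln(p+1)}$ in general, and to a constant when there is a gap.

# 4. Dynamical phase transitions

In [1] the large-deviation function is computed by first-order perturbation theory among the nearly degenerate eigenvalues. We can now do this with an error that is uniform in their number. The reason it works is that $EOE$ is exactly diagonal in the states, with entries $\langle O\rangle_a$.

## 4.1 Two variational bounds

Put $G_0=\min_a\mu\langle O\rangle_a$, and recall that $b=|\mu|\,\|O\|_\infty$. For a unit vector $f$, let $r=(1-E)f$ and $y=\langle f|H|f\rangle$. By (2.8),

$$\|r\|\le\|(1-\Pi)f\|+\kappa\le\sqrt{t^*y}+\kappa .$$

Since $|G_0|\le b$ and $\|r\|\le1$,

$$\langle f|\mu O|f\rangle=\langle Ef|\mu O|Ef\rangle+\langle r|\mu O|f+Ef\rangle\ge G_0(1-\|r\|^2)-2b\|r\|\ge G_0-3b\|r\| .$$

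Adding $y$ and minimising over $y\ge0$, we find

$$G(\mu)\ge G_0-\tfrac94b^2t^*-3b\kappa .$$

For the upper bound, let $a$ be the state that achieves $G_0$, and try $f=\Pi e_a/\|\Pi e_a\|$. The sine of its angle with $e_a$ is at most $\kappa$, so $\|f-e_a\|\,\|f+e_a\|\le2\kappa$. Therefore

$$G(\mu)\le\lambda_p+G_0+\langle f-e_a|\mu O|f+e_a\rangle\le G_0+\lambda_p+2b\kappa .$$

Finally, $b\kappa\le23\sqrt{\lambda_p\,b^2t^*}\le11.5\,(\lambda_p+b^2t^*)$. This gives (g) and completes the proof of the Theorem.

## 4.2 The window in which the transition is sharp

For $1/t_{pass}\ll b\ll1/t^*$, part (g) says that $G(\mu)/\mu$ is close to the smallest of the $\langle O\rangle_a$ when $\mu>0$, and to the largest when $\mu<0$. At $b=(t^*t_{pass})^{-1/2}$ the error is at most $74\sqrt\epsilon\,\|O\|_\infty$.

*The first-order transition at $\mu=0$ is therefore visible for any observable whose state averages spread by much more than $\sqrt\epsilon\,\|O\|_\infty$.* This holds even if the extreme averages belong to states of exponentially small weight.

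# 5. Without detailed balance

The claim in [1] is made for general evolution operators, in terms of the real parts of their eigenvalues. Read uniformly in the size of the system, it is false. We first see why, and then prove a corrected version.

## 5.1 Eigenvalues are not enough

Take a row of $N$ spins. At rate one, shift the row, discard the last spin and insert a fresh random one. After $N$ shifts nothing of the initial condition remains. The generator thus has a simple eigenvalue zero, and all its other eigenvalues equal one. The spectrum suggests a single state, reached in a time of order one.

However, the observable $f=N^{-1/2}\sum_is_i$ has mean zero and norm one, and the generator maps it to $s_N/\sqrt N$. The evolution changes it by at most $t/\sqrt N$ in norm. At any fixed time the dynamics is far from the predicted projector when $N$ is large.

## 5.2 A plateau is enough

What does survive is the requirement that waiting twice as long makes little difference.

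*Let $K$ be a Markov operator that preserves $\pi$, for instance the evolution over a time $t$ of a driven or inertial system. Suppose that it has finitely many singular values above $1/2$, and that*

$$\|K^2-K\|\le\eta,\qquad0<\eta\le10^{-6}.$$

*If $p$ is the number of those singular values, there are $p$ disjoint sets for which*

$$\|K-E\|\le26\sqrt\eta,\qquad1-\langle e_a|K|e_a\rangle\le1500\,\eta\quad\text{for every }a. \tag{5.1}$$

To see this, we compare $K$ with the self-adjoint Markov operator $\bar K=K^\dagger K$. Both $K$ and $K^\dagger$ are contractions. For $g=Kf$ with $\|f\|=1$,

$$\|K^\dagger g-g\|^2\le2\langle g|g-Kg\rangle\le2\eta .$$

Hence $\|\bar K-K\|\le\sqrt{2\eta}$. The identity

$$\bar K^2-\bar K=K^\dagger\big[K(\bar K-K)+K^2-K\big]$$

then gives $\|\bar K^2-\bar K\|\le\sqrt{2\eta}+\eta$. The spectrum of $\bar K$ thus lies within $1.42\sqrt\eta$ of $\{0,1\}$. Let $\Pi$ be the spectral projector onto the part near one. It has rank $p$, and $\|\bar K-\Pi\|\le1.42\sqrt\eta$.

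The upper eigenvalues are in fact closer to one than this. If $f$ is in the range of $\Pi$ and $g=Kf$, then $\|g\|\ge0.99\|f\|$ and

$$\|Kg\|\ge\|g\|-\eta\|f\|\ge(1-1.02\eta)\|g\| .$$

These $g$ form a space of dimension $p$, so by the min–max principle the $p$ upper eigenvalues of $\bar K$ are at least $1-3\eta$. Thus $\bar K$ satisfies (2.1) with $\theta=3\eta$. Chapter 2 provides $p$ sets with $\|\Pi-E\|\le13\sqrt{3\eta}$. Adding the three errors proves the first half of (5.1).

For the second half, note that $f\mapsto\langle f|1-K|f\rangle^{1/2}$ is a seminorm bounded by $\sqrt2\,\|f\|$. It is at most $\sqrt\eta$ on $Ke_a$, while $\|e_a-Ke_a\|\le26\sqrt\eta$. On $e_a$ it is therefore at most $(1+26\sqrt2)\sqrt\eta$, whose square is less than $1500\eta$.

Conversely, $\|K-E\|\le\zeta$ implies $\|K^2-K\|\le3\zeta$. A plateau is thus necessary as well as sufficient, uniformly in the number of states.

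## 5.3 What remains open

The best threshold on $\lambda_{p+1}/\lambda_p$ for a bound like (f), with a constant independent of $p$, lies between $2$ and $10^6$, and I have not tried to locate it. Parts (c) to (g) have been proved only under detailed balance. Finally, the Theorem takes the gap as given. Whether a particular model of a glass has one must be settled for that model.
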